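# A short proof of the Groenevelt–Wagenaar theorem on rational functions of $q$-Racah type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenevelt and Wagenaar showed that certain overlap coefficients for $\mathcal U_q(\mathfrak{su}_2)$ and $\mathcal U_q(\mathfrak{su}_{1,1})$ are rational ${}_4\varphi_3$-functions. They also showed that these functions and their multivariate extensions are biorthogonal and satisfy generalized eigenvalue problems. We derive all of this from the kernel and cokernel of one first-order $q$-difference operator, for both real forms and any number of variables at once. The only result we quote is the three-term recurrence that defines the eigenvectors.

## 1. Introduction

### Known results

The main result of Groenevelt and Wagenaar [GW] has three parts: (a) a closed form for the overlap coefficients, (b) their biorthogonality, and (c) generalized eigenvalue problems (GEVPs). Each part is treated in four settings: finite or infinite, and univariate or multivariate. The univariate functions are older. They are limits of Wilson's rational functions [W]; see Koelink [K] and Gupta–Masson [GM].

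Several parts of the univariate theory have other proofs.

- Rosengren [R] treats the finite functions by elementary means, as connection coefficients between bases of polynomials.
- Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar [C+] recover the finite case from Leonard trios, using the bispectrality of the $q$-Racah polynomials.
- Cohl and Groenevelt [CG, Theorem 4.1] give the shortest proof of (a) that I know. They combine a quoted ${}_2\varphi_1$-representation of the $q^{-1}$-Al-Salam–Chihara polynomials with a quoted generating function. They obtain univariate biorthogonality from the known orthogonality relations of these polynomials.

For the multivariate statements I know of no proof other than that of [GW].

### What is new

The theorem is that of [GW]. The contribution here is a short proof of all of it, consisting of three lemmas in one variable.

| Part | Ingredients in [GW] | Ingredients here |
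|---|---|---|
| (a) | a transformation formula, a triple sum, the $q$-binomial and $q$-Saalschütz sums | a first-order equation (Lemma 1) |
| (b) | quoted orthogonality and dual orthogonality of two polynomial families, Parseval's identity | zeros of a product, the identity theorem (Lemma 2) |
| (c) | the quantum algebra and its coproduct, three quoted $q$-difference equations per family, symmetry of an unbounded operator | interpolation of a quadratic, a finite telescoping sum (Lemma 3) |

For (a), our last step is that of [CG], and the saving is that both of their quoted inputs come from one short lemma. The main simplification is in (b) and (c). There the multivariate statements follow by applying a univariate identity once for each variable. The proof of (b) also covers the whole parameter range stated in [GW], which is larger than the range where Parseval's identity applies (see Section 6).

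Several ideas are borrowed.

- Writing orthogonal polynomials as moments in order to evaluate bilinear sums is the method of Ismail and Stanton [IS].
- Proving an identity by checking it on a geometric progression is Ismail's argument [I].
- The interpolation step is in the spirit of [R].
- Step 2 of Lemma 3 is a scalar counterpart of [GW, Lemma 3.1].
- Contiguity relations are a standard tool for nested products; see, for example, [CFGR].

## 2. The theorem

Write $(z)_n=(z;q)_n$, $(z_1,\dots,z_r)_n=\prod_i(z_i)_n$ and $\langle z\rangle=z+z^{-1}$. Then

$$u\,(\langle u\rangle-\langle v\rangle)=(1-uv)(1-u/v).\tag{1}$$

There are two cases. In both, $d$ is a nonzero complex number.

- **Finite case.** Here $q>0$, $q\ne1$, $\alpha=q^{-N/2}$ and $I=\{0,\dots,N\}$. The triple $(b,c,d)$ is *admissible* if $b$ and $c$ are nonzero and purely imaginary.
- **Infinite case.** Here $0<q<1$, $0<\alpha<1$ and $I=\mathbb Z_{\ge0}$. The triple $(b,c,d)$ is *admissible* if $0<b,c<q^{-1/2}$ and $|bcd|<1$.

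For $x,y\in I$ we always write $b'=\alpha bq^x$ and $c'=\alpha cq^y$. For $n\in I$ put

$$\psi^b_x(n)=b^n\,{}_3\varphi_2\!\left(\begin{matrix}q^n,\ q^x,\ q^{-x}/(\alpha b)^2\\ \alpha^{-2},\ 0\end{matrix};q^{-1},q^{-1}\right).$$

We use only that $\psi=\psi_x^b$ is determined on $I$ by $\psi(0)=1$ and

$$(1-\alpha^2q^n)\psi(n+1)+(1-q^n)\psi(n-1)-\big(\langle b\rangle-\alpha q^n\langle b'\rangle\big)\psi(n)=0.\tag{2}$$

This is the Al-Salam–Chihara recurrence [KLS, (14.8.4)] in base $q^{-1}$, with parameters $1/(\alpha b)$ and $b/\alpha$. It is also the eigenvalue equation from which [GW] starts.

The overlap coefficient and the weight are

$$K^{b,c}_d(x,y)=\sum_{n\in I}\omega_n\,d^n\,\psi^b_x(n)\,\psi^c_y(n),\qquad \omega_n=\frac{(\alpha^2)_n}{(q)_n},$$

$$W_b(x)=b^{2x}q^{x^2}\,\frac{(\alpha^2)_x\,(b^2q^{x+1})_\infty}{(q,\alpha^2b^2q^x)_x\,(\alpha^2b^2q^{2x+1})_\infty}.$$

**Several variables.** Take $\alpha_1,\dots,\alpha_M$, all belonging to the same case, and let $\mathbf I=I_1\times\dots\times I_M$. For $\mathbf x,\mathbf y\in\mathbf I$ define the *heights*

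$$b_0=b,\quad b_i=\alpha_ib_{i-1}q^{x_i},\qquad c_0=c,\quad c_i=\alpha_ic_{i-1}q^{y_i}.$$

Using $\alpha=\alpha_i$ in the $i$-th factor, put

$$\mathbf K_d(\mathbf x,\mathbf y)=\prod_{i=1}^MK_d^{b_{i-1},c_{i-1}}(x_i,y_i),\qquad \mathbf W_b(\mathbf x)=\prod_{i=1}^MW_{b_{i-1}}(x_i).$$

In the infinite case the heights decrease. So in both cases $(b_i,c_i,d)$ is admissible whenever $(b,c,d)$ is.

**Coefficients of the GEVPs.** For $\sigma\in\{-1,0,1\}$ define $\theta_\sigma$, $\pi_\sigma$ and $a_{\sigma\tau}$ by

$$\theta_{\pm1}(c)=\langle cd^{\pm1}\rangle,\qquad \theta_0(c)=\langle c\rangle\,\frac{d+q/d}{1+q},$$

$$\pi_{\pm1}(w;c)=(1-wc^{\mp1})(1-wc^{\mp1}/q),\qquad \pi_0(w;c)=(1-wc)(1-w/c),$$

$$a_{\sigma,\pm1}=\frac{\alpha\,\pi_\sigma(c'^{\mp1}/\alpha;c)}{(1-c'^{\mp2})(1-c'^{\mp2}/q)},\qquad a_{\sigma,0}=\alpha-a_{\sigma,1}-a_{\sigma,-1}.\tag{3}$$

Whenever these coefficients occur, we assume that their denominators are nonzero. This is implicit in [GW] and automatic in the finite case. We write $a^{(i)}_{\sigma\tau}$ for (3) with $(\alpha,c,c')=(\alpha_i,c_{i-1},c_i)$.

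**Theorem** ([GW]). *Let $(b,c,d)$ be admissible and $M\ge1$.*

**(a)** *With removable singularities in $d$ filled in by continuity,*

$$K^{b,c}_d(x,y)=\frac{(q^{-x}/b^2)_x\,(bdq^{-y}/c)_y\,(\alpha^2bcdq^y)_\infty}{(\alpha^2)_x\,(bcd)_\infty}\;{}_4\varphi_3\!\left(\begin{matrix}q^{-x},\ \alpha^2b^2q^x,\ bcd,\ bd/c\\ b^2q,\ bdq^{-y}/c,\ \alpha^2bcdq^y\end{matrix};q,q\right).$$

**(b)** *If $\tilde d=q^2/d$ and $(b,c,\tilde d)$ is also admissible, then, with absolute convergence,*

$$\sum_{\mathbf x\in\mathbf I}\mathbf W_b(\mathbf x)\,\mathbf K_d(\mathbf x,\mathbf y)\,\mathbf K_{\tilde d}(\mathbf x,\tilde{\mathbf y})=\frac{\delta_{\mathbf y,\tilde{\mathbf y}}}{\mathbf W_c(\mathbf y)},\qquad
\sum_{\mathbf y\in\mathbf I}\mathbf W_c(\mathbf y)\,\mathbf K_d(\mathbf x,\mathbf y)\,\mathbf K_{\tilde d}(\tilde{\mathbf x},\mathbf y)=\frac{\delta_{\mathbf x,\tilde{\mathbf x}}}{\mathbf W_b(\mathbf x)}.$$

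**(c)** *Let $0\le m<M$ and set $\sigma_0=\dots=\sigma_m=0$. Then*

$$\sum_{\sigma_{m+1},\dots,\sigma_M\in\{-1,0,1\}}\ \prod_{i=m+1}^Ma^{(i)}_{\sigma_{i-1}\sigma_i}\cdot\big(\langle b_M\rangle-\theta_{\sigma_M}(c_M)\big)\,\mathbf K_d(\mathbf x,\mathbf y+\boldsymbol\varepsilon)=\big(\langle b_m\rangle-\theta_0(c_m)\big)\,\mathbf K_d(\mathbf x,\mathbf y),$$

*where $\varepsilon_i=\sigma_i-\sigma_{i-1}$. Terms with $\mathbf y+\boldsymbol\varepsilon\notin\mathbf I$ have coefficient zero and are omitted.*

In the finite case each quotient of infinite products cancels to a finite expression, which is its meaning when $q>1$. The assertions are then identities between rational functions of $q^{1/2}$. **We may therefore assume $0<q<1$ throughout the proof.**

## 3. A first-order operator, and the proof of (a)

Fix $b$ and $x\in I$. Define an operator $D=D^b_x$, a function $G=G^b_x$ and a linear functional $\Lambda=\Lambda^b_x$ by

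$$DF(\xi)=\big(\langle\xi\rangle-\langle b\rangle\big)F(\xi)-\alpha\big(\langle\alpha\xi\rangle-\langle b'\rangle\big)F(q\xi),$$

$$G(\xi)=\frac{(\alpha b'\xi,\ \alpha\xi/b')_\infty}{(b\xi,\ \xi/b)_\infty}=(q^{-x}\xi/b)_x\,\frac{(\alpha^2bq^x\xi)_\infty}{(b\xi)_\infty},\tag{4}$$

$$\Lambda[F]=\sum_{j=0}^x\mu_jF(bq^j),\qquad \mu_j=\frac{(q^{-x}/b^2)_x}{(\alpha^2)_x}\cdot\frac{(q^{-x},\alpha^2b^2q^x)_j}{(q,b^2q)_j}\,q^j.$$

Functionals always act on the variable $\xi$. The numbers $\mu_0,\dots,\mu_x$ are all nonzero. The proof rests on the two relations

$$DG=0,\qquad \Lambda[DF]=0\quad\text{for every }F.\tag{5}$$

The first follows by applying (1) to $G(\xi)/G(q\xi)$. For the second, (1) gives

$$\mu_{j+1}\big(\langle bq^{j+1}\rangle-\langle b\rangle\big)=\alpha\mu_j\big(\langle\alpha bq^j\rangle-\langle b'\rangle\big)\qquad(0\le j<x).$$

So $\Lambda[DF]$ telescopes. Its two end terms vanish, since they contain $\langle b\rangle-\langle b\rangle$ and $\langle\alpha bq^x\rangle-\langle b'\rangle$.

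**Lemma 1.** *We have $\psi^b_x(n)=\Lambda[\xi^n]$ for $n\in I$, and $\sum_{n\in I}\omega_n\psi^b_x(n)\xi^n=G(\xi)$. In the infinite case the series converges absolutely for $|b\xi|<1$.*

*Proof.* Put $f(n)=\Lambda[\xi^n]$. The left side of (2), with $f$ in place of $\psi$, is $\Lambda[D\xi^n]$. By (5), $f$ satisfies (2) for all $n\ge0$.

Let $F(\xi)=\sum_{n\ge0}\omega_nf(n)\xi^n$. In the finite case $\omega_n=0$ for $n>N$. In the infinite case $\omega_nf(n)=O(b^n)$, so $F$ converges absolutely for $|b\xi|<1$.

The series $DF$ has no $\xi^{-1}$ term. Since $(1-q^{n+1})\omega_{n+1}=(1-\alpha^2q^n)\omega_n$, its coefficient of $\xi^n$ is $\omega_n$ times the left side of (2) for $f$. Hence $DF=0$. Thus $F/G$ is holomorphic at $0$ and invariant under $\xi\mapsto q\xi$, which gives $F=f(0)G$.

It remains to show that $f(0)=1$. For $x=0$ we have $f(n)=b^n$, and $F=G$ is the $q$-binomial theorem

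$$E(z):=\sum_n\omega_nz^n=(\alpha^2z)_\infty/(z)_\infty.$$

For general $x$ we have $F(\xi)=\sum_j\mu_jE(bq^j\xi)$. Dividing $F=f(0)G$ by $E(b\xi)$ gives the identity of rational functions

$$\sum_{j=0}^x\mu_j\frac{(b\xi)_j}{(\alpha^2b\xi)_j}=f(0)\,\frac{(q^{-x}\xi/b)_x}{(\alpha^2b\xi)_x}.$$

At $\xi=1/b$ this reads $\mu_0=f(0)\mu_0$. ∎

**Proof of (a).** Apply the first formula of Lemma 1 to $\psi^b_x$ and the second to $\psi^c_y$. This gives

$$K^{b,c}_d(x,y)=\Lambda^b_x\big[G^c_y(d\xi)\big]=\sum_{j=0}^x\mu_j\,G^c_y(bdq^j).\tag{6}$$

By (4),

$$G^c_y(bdq^j)=G^c_y(bd)\,\frac{(bcd,\ bd/c)_j}{(\alpha^2bcdq^y,\ bdq^{-y}/c)_j},$$

so (6) is (a). ∎

## 4. Proof of (b)

First take $c=b$ and $d=q$ in (6). The value $G^b_y(bq^{j+1})$ contains the factor $(q^{j+1-y})_y$, which vanishes for $0\le j<y$. So $K^{b,b}_q(x,y)=0$ for $x<y$, and by symmetry for all $x\ne y$. For $x=y$ only the term $j=x$ remains, and

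$$\mu_x=b^{-2x}q^{-x^2}\frac{(\alpha^2b^2q^x)_x}{(\alpha^2)_x},\qquad G^b_x(bq^{x+1})=(q)_x\frac{(\alpha^2b^2q^{2x+1})_\infty}{(b^2q^{x+1})_\infty}.$$

Therefore

$$K^{b,b}_q(x,y)=\delta_{x,y}/W_b(x).\tag{7}$$

**Lemma 2.** *If $(b,c,d)$, $(b,\tilde c,\tilde d)$ and $(c,\tilde c,d\tilde d/q)$ are admissible, then*

$$\sum_{x\in I}W_b(x)\,K^{b,c}_d(x,y)\,K^{b,\tilde c}_{\tilde d}(x,\tilde y)=K^{c,\tilde c}_{d\tilde d/q}(y,\tilde y).\tag{8}$$

*In the infinite case the series has a summable majorant that remains valid when $b$ is decreased.*

*Proof.* We show that

$$\sum_{x\in I}W_b(x)\,G^b_x(u)\,G^b_x(w)=\sum_{n\in I}\omega_n(uw/q)^n,\tag{9}$$

where in the infinite case we assume $|bu|<1$, $|bw|<1$ and $|uw|<q$.

*Convergence in the infinite case.* Let $|u|\le r$ and $|w|\le\tilde r$, where $br<1$, $b\tilde r<1$ and $r\tilde r<q$. We have $0<W_b(x)\le b^{2x}q^{x^2}/(q,b^2q)_\infty$. Together with the second form of (4), this gives

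$$\big|W_b(x)G^b_x(u)G^b_x(w)\big|\le\frac{(-br,-b\tilde r)_\infty}{(q,b^2q,br,b\tilde r)_\infty}\ \prod_{i=1}^x\frac{(r+bq^i)(\tilde r+bq^i)}{q}.\tag{10}$$

The right side is summable by the ratio test, and it increases with $b$.

*Proof of (9).* Fix $u$, and let $\Delta(w)$ be the left side of (9) minus the right side. In the finite case $\Delta$ is a polynomial of degree at most $N$. In the infinite case (10) shows that $\Delta$ is holomorphic on the disc $|w|<\min(1/b,q/|u|)$, which contains $bq$. For each $\ell\in I$, equations (6), (7) and Lemma 1 give

$$\Lambda^b_\ell[\Delta(q\xi)]=G^b_\ell(u)-\sum_{n\in I}\omega_nu^n\psi^b_\ell(n)=0.$$

This is a triangular system, with nonzero diagonal, for the values $\Delta(bq^{j+1})$, $j\in I$. So all these values vanish. In the finite case they give $N+1$ distinct zeros, and in the infinite case the zeros accumulate at $0$. Hence $\Delta=0$.

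*Conclusion.* In (9), put $u=d\xi$ and apply $\Lambda^c_y$. Then put $w=\tilde d\xi$ and apply $\Lambda^{\tilde c}_{\tilde y}$. This takes a finite linear combination of instances of (9), all within its range by admissibility. By (6), Lemma 1 and the symmetry $K^{b,c}_d(x,y)=K^{c,b}_d(y,x)$, the result is (8). The points and coefficients of this combination do not depend on $b$, so (10) provides the majorant. ∎

**Proof of (b).** Let $\tilde c_i$ be the heights of $\tilde{\mathbf y}$. The summand of the first sum in (b) is

$$\prod_{i=1}^MW_{b_{i-1}}(x_i)\,K_d^{b_{i-1},c_{i-1}}(x_i,y_i)\,K_{\tilde d}^{b_{i-1},\tilde c_{i-1}}(x_i,\tilde y_i).$$

In the infinite case $b_{i-1}\le b$, so Lemma 2 bounds the $i$-th factor by a summable function of $x_i$ alone. The sum therefore converges absolutely.

Sum over $x_M$ using (8). The result does not involve $b_{M-1}$, so it is independent of $x_1,\dots,x_{M-1}$. Continuing with $x_{M-1},\dots,x_1$, we obtain

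$$\prod_{i=1}^MK_q^{c_{i-1},\tilde c_{i-1}}(y_i,\tilde y_i).$$

If $\mathbf y=\tilde{\mathbf y}$, this equals $1/\mathbf W_c(\mathbf y)$ by (7). Otherwise let $i$ be the first index with $y_i\ne\tilde y_i$. Then $c_{i-1}=\tilde c_{i-1}$, and the $i$-th factor vanishes by (7). The second relation in (b) follows by exchanging $(b,\mathbf x)$ and $(c,\mathbf y)$. ∎

## 5. Proof of (c)

We first check that $a_{\sigma\tau}=0$ when $y\in I$ and $y+\tau-\sigma\notin I$. For fixed $c'$, formula (3) expresses $a_{\pm1,0}/\alpha$ as a quadratic polynomial in $z=c^{\mp1}/\alpha$ that vanishes at $z=c'$ and $z=1/c'$. Reading off its leading coefficient gives

$$a_{\pm1,0}=\frac{\alpha(1+q)\,\pi_0(c^{\mp1}/\alpha;c')}{(1-qc'^2)(1-q/c'^2)}.\tag{11}$$

By (3) and (11), the coefficient $a_{\sigma\tau}$ contains the factor $(q^y;q^{-1})_{\sigma-\tau}$ if $\tau<\sigma$, and the factor $(q^{-y}/\alpha^2;q^{-1})_{\tau-\sigma}$ if $\tau>\sigma$. These factors give the required zeros.

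**Lemma 3.** *Let $\sigma\in\{-1,0,1\}$, and let $(b,c,d)$ and $(b,cq^\sigma,d)$ be admissible. Then*

$$\sum_{\tau=-1}^1a_{\sigma\tau}\big(\langle b'\rangle-\theta_\tau(c')\big)\,K_d^{b,cq^\sigma}(x,y+\tau-\sigma)=\big(\langle b\rangle-\theta_\sigma(c)\big)\,K^{b,c}_d(x,y).\tag{12}$$

*Proof.* Write $G=G^c_y$ and $H_\tau=G^{cq^\sigma}_{y+\tau-\sigma}$. Thus $H_\tau$ is the first product in (4) with $(b,b')$ replaced by $(cq^\sigma,c'q^\tau)$. This product makes sense, and satisfies its first-order equation (5), for every integer value of the index.

*Step 1.* We have

$$\sum_\tau a_{\sigma\tau}\,\pi_\tau(\alpha w;c')=\alpha\,\pi_\sigma(w;c).$$

Indeed, both sides have degree at most two in $w$, and (3) says exactly that they agree at the three points $\alpha w=0,\ c',\ 1/c'$. Also,

$$(wcq^\sigma,\ wq^{-\sigma}/c)_\infty=\pi_\sigma(w;c)\,(qwc,\ qw/c)_\infty.$$

Using this in the numerator and denominator of $H_\tau$ gives $H_\tau(w)=G(qw)\,\pi_\tau(\alpha w;c')/\pi_\sigma(w;c)$. Hence

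$$\sum_\tau a_{\sigma\tau}H_\tau(w)=\alpha\,G(qw).\tag{13}$$

*Step 2.* We claim that for every $d\neq0$, as meromorphic functions of $w$,

$$\sum_\tau a_{\sigma\tau}\big(\langle\alpha w/d\rangle-\theta_\tau(c')\big)H_\tau(w)=\big(\langle w/d\rangle-\theta_\sigma(c)\big)G(w).\tag{14}$$

For fixed $w$, both sides are linear combinations of $d$ and $1/d$. So it suffices to check $d=1$ and $d=q$.

For $d=1$ we have $\theta_\tau(c')=\langle c'\rangle$ and $\theta_\sigma(c)=\langle c\rangle$. By (13), equation (14) then reduces to $D^c_yG=0$.

For $d=q$ we have $\theta_\tau(c')=\langle c'q^\tau\rangle$ and $\theta_\sigma(c)=\langle cq^\sigma\rangle$. The first-order equation for $H_\tau$, at the point $w/q$, reads

$$\alpha\big(\langle\alpha w/q\rangle-\langle c'q^\tau\rangle\big)H_\tau(w)=\big(\langle w/q\rangle-\langle cq^\sigma\rangle\big)H_\tau(w/q).$$

Multiply by $a_{\sigma\tau}/\alpha$, sum over $\tau$, and use (13) at $w/q$. This gives (14).

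*Step 3.* Put $w=d\xi$. By (13) and (14),

$$\begin{aligned}\sum_\tau a_{\sigma\tau}\big(\langle b'\rangle-\theta_\tau(c')\big)H_\tau(d\xi)&=\alpha\big(\langle b'\rangle-\langle\alpha\xi\rangle\big)G(qd\xi)+\big(\langle\xi\rangle-\theta_\sigma(c)\big)G(d\xi)\\&=\big(\langle b\rangle-\theta_\sigma(c)\big)G(d\xi)+D^b_x\big[G(d\xi)\big].\end{aligned}$$

Omit the terms with $a_{\sigma\tau}=0$. By admissibility, the remaining functions have no poles at the points $\xi=bq^j$, $j\ge0$. Now apply $\Lambda^b_x$. The last term vanishes by (5), and (6) turns the rest into (12). ∎

**Proof of (c).** The heights of $\mathbf y+\boldsymbol\varepsilon$ are $c_iq^{\sigma_i}$. So the $i$-th factor of $\mathbf K_d(\mathbf x,\mathbf y+\boldsymbol\varepsilon)$ is

$$K_d^{b_{i-1},\,c_{i-1}q^{\sigma_{i-1}}}(x_i,\ y_i+\sigma_i-\sigma_{i-1}),$$

and its parameters are admissible whenever $\mathbf y+\boldsymbol\varepsilon\in\mathbf I$. By (12), summing the factors that depend on $\sigma_M$ produces

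$$\big(\langle b_{M-1}\rangle-\theta_{\sigma_{M-1}}(c_{M-1})\big)\,K_d^{b_{M-1},c_{M-1}}(x_M,y_M).$$

Thus the left side of (c) equals the last factor of $\mathbf K_d(\mathbf x,\mathbf y)$ times the same sum with $M-1$ in place of $M$. After $M-m$ such steps we reach the right side, because $\sigma_0=\dots=\sigma_m=0$. ∎

This completes the proof of the theorem.

## 6. Translation to the notation of [GW]

This section shows that the theorem is the result of [GW] at full strength. Nothing here is used in the proof. Write $p$ for the base called $q$ in [GW], and put

$$q=p^2,\qquad b=\kappa p^s,\qquad c=\kappa p^t,\qquad d=p^{1-v},\qquad\tilde d=p^{3+v}.$$

For $\mathfrak{su}_2$ take $(\alpha,\kappa)=(p^{-N},i)$, and for $\mathfrak{su}_{1,1}$ take $(\alpha,\kappa)=(p^k,1)$.

**Eigenvectors and overlaps.** Let $\rho=\kappa\,p^{1/2-u}\alpha^{1/2}$. The operator $\widetilde X_{u,s}$, respectively $\widetilde Y_{u,s}$, of [GW] sends $\rho^nf(n)$ to

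$$\rho^n\,\frac{\langle b\rangle f(n)-(1-\alpha^2q^n)f(n+1)-(1-q^n)f(n-1)}{\kappa\,(p-p^{-1})\,\alpha q^n}.$$

Its eigenvalue equation is therefore (2). Their eigenvectors $k_{u,s}$ and $\phi_{u,s}$ are $\rho^n\psi^b_x(n)$, and their weight in $n$ is $(p/(\kappa^2\alpha))^n\omega_n$. Hence their overlaps $R_{\rm r}$ and $P_{\rm r}$ equal $K^{b,c}_d$. Here we take the overlaps to be holomorphic in $v$, as in their closed formulas.

Their multivariate overlaps are inner products of nested products of these eigenvectors, taken against a product weight. They therefore factor as $\mathbf K_d$. Their weights $W(x,s;p^{-1})$ and $W_k(x,s;p)$ both equal $W_b(x)$.

**The three parts.**

- Part (a) is Proposition 3.2 and Corollary 4.2 of [GW]. It is the identity of their Lemma 2.1 with $a=\alpha^2$. Section 3 does not use reality of $\alpha,b,c$, so it also proves that identity for generic complex parameters, and then by continuity wherever it is defined.
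- Part (b) is Propositions 3.5, 3.15, 4.3 and 4.9. In the infinite case our hypotheses are exactly $k_i>0$, $s,t>-1$ and $|\operatorname{Re}v+1|<2+s+t$.
- Part (c), with $m=M-j$, is Corollaries 3.9, 3.19, 4.11 and Proposition 4.6. By (3) and (11), $a_{\sigma\tau}$ is their $a_{\tau-\sigma,2\sigma}$, respectively $c_{\tau-\sigma,2\sigma}$. In the finite case $\langle b\rangle$, $\theta_{\pm1}(c)$ and $\theta_0(c)$ are a common multiple of their $[s]_p$, $[t\pm(1-v)]_p$ and $[t]_p\{v\}_p$. In the infinite case, replace $[\,\cdot\,]_p$ by $\{\,\cdot\,\}_p$.

**Misprints.** These identifications take account of four misprints in the arXiv text of [GW].

1. The coefficients of each $q$-difference equation must add up to $\alpha$, as one sees by putting $n=0$. So the constant $1$ in their $a_0$ and $c_0$ should be $\alpha$, and their "dynamical" coefficients need a factor $\alpha$.
2. Their $\mathfrak{su}_{1,1}$ coefficients should arise from the $\mathfrak{su}_2$ ones by $N\mapsto-k$ and $p^{2t}\mapsto-p^{2t}$. A few factors were left unconverted.
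3. In Corollary 4.2, the parameter $p^{s+t-v-1}$ should be $p^{s+t-v+1}$.
4. In $Y_{u,s}$, $\widetilde Y_{u,s}$ and their eigenvalues, $\{\,\cdot\,\}_p$ should have denominator $p-p^{-1}$. This only multiplies the GEVPs by a constant.

**The range in (b).** The Parseval argument for [GW, Proposition 4.3] needs $\phi_{v+1,t}$ and $\phi_{-\bar v-1,t}$ to be square summable. By Lemma 1, $\psi^c_y(n)/c^n$ has a nonzero limit as $n\to\infty$, so this holds exactly when $|\operatorname{Re}v+1|<1+t$. Lemma 2 needs no square summability and gives the full stated range $|\operatorname{Re}v+1|<2+s+t$.
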